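# Birational rigidity of codimension two Fano 3-folds without quasi-smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** By work of Okada and of Ahmadinezhad and Zucconi, the quasi-smooth members of 18 families of Fano 3-fold weighted complete intersections are birationally rigid. We determine the families in which quasi-smoothness can be dropped. In the six of degree at most $1/30$, every $\mathbb Q$-factorial terminal member is rigid. Each of the other twelve has a non-rigid member. Arbitrary Gorenstein terminal singularities can be allowed whenever the degree is at most $1/10$.

## 1. Introduction

In this article a *Fano 3-fold* is $\mathbb Q$-factorial and terminal, with Picard number one. It is *birationally rigid* if every Mori fibre space birational to it is isomorphic to it, and *super-rigid* if moreover its birational self-maps are biregular. The first example was the smooth quartic [IM]. Although the definition allows all terminal singularities, rigidity theorems usually admit only very mild ones. There is a reason for this: a single $cA_2$ point can make a quartic non-rigid [CM].

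### 1.1. Birational classification

Iano-Fletcher [IF] lists 85 families of Fano 3-folds whose anticanonical ring is a complete intersection of codimension two. Okada [Ok] proved that a general member is rigid in 18 families other than $X_{2,3}\subset\mathbb P^5$, and non-rigid in the remaining 66. We call these 18 *Okada's families*. Ahmadinezhad and Zucconi [AZ] extended rigidity to all their quasi-smooth members.

Krylov, Okada, Paemurru and Park [KOPP] then allowed $cA_1$ points. Krylov, Okada and Paemurru [KOP] allowed $cA_k$ points, with $k$ bounded in terms of the family. For certain hypersurfaces, Chang, Chen and Okada [CCO] treat $cD_n$ points with small $n$. All these results require the non-Gorenstein points to be cyclic quotients. Our first theorem makes no assumption on the singularities.

**Theorem 1.1.** *In exactly six of the 85 families is every Fano 3-fold birationally rigid. They are Okada's families with $(-K_X)^3\le 1/30$, namely Nos. 60, 71, 76, 78, 84 and 85. In all of these except No. 76, every Fano 3-fold is super-rigid.*

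The family $X_{2,3}$ has non-rigid members by [CG]. So the negative part of the theorem amounts to twelve examples, one in each of Okada's remaining families. Each example has a single point at which it is not quasi-smooth, and this point is not Gorenstein. Gorenstein points are harmless in a larger range.

**Theorem 1.2.** *Let $X$ be a Fano 3-fold in one of the twelve of Okada's families with $(-K_X)^3\le1/10$. If the non-Gorenstein points of $X$ are cyclic quotient singularities, then $X$ is birationally rigid.*

Thus any number of $cA$, $cD$ and $cE$ points is allowed. We do not decide whether Theorem 1.2 extends to the six families of larger degree.

### 1.2. Anticanonical rings and birational rigidity

We start from the observation of [AZ] that if an extraction $Y\to X$ begins a Sarkisov link, then $-K_Y$ is interior to the mobile cone. We use this in two ways.

First, a vanishing theorem lifts local sections of $-mK_X$ to global ones, unless a curve of small degree passes through the centre. This adapts the use of Nadel vanishing by Zhuang [Zh], and needs no classification of singularities. Second, the link passes through a weak Fano 3-fold, on which Riemann–Roch, in the form used by J. A. Chen and M. Chen [CC], forces sections of low degree. Most of our non-rigid examples are modelled on the construction of Cheltsov and Grinenko [CG].

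**Notation and convention.** We work over $\mathbb C$. We write $A$ for $-K_X$ and its pull-backs, $R=\bigoplus H^0(X,mA)$, and $\deg C=A\cdot C$. A *form* is a nonzero homogeneous element of $R$ of positive degree. We say that $X$ belongs to the family $X_{d_1,d_2}\subset\mathbb P(a_0,\dots,a_5)$ if $R=\mathbb C[x,y,z,t,s,w]/(f,g)$ with these weights and degrees, in this order. Coordinate points are denoted $p_x,p_y,\dots$. In a basket, $(b,r)$ stands for $\frac1r(1,-1,b)$.

## 2. Anticanonical rings and Sarkisov links

### 2.1. The ring of a link

By the Sarkisov program [Co], $X$ is rigid if every link from $X$ ends at a variety isomorphic to $X$. It is super-rigid if there is no link. In Sections 2–4 we suppose that a link is given.

The link begins with a divisorial extraction $Y\to X$, with exceptional divisor $E$ and discrepancy $a$. Put $B=-K_Y=A-aE$. Then $Y$ is a Mori dream space and $B$ is interior to its mobile cone [AZ, Theorem 3.2]. One boundary ray of this cone is spanned by $A$, and the other defines the last contraction of the link. The link passes through a terminal 3-fold $Y_0$, isomorphic to $Y$ in codimension one, on which $B$ is nef and big. The anticanonical morphism $Y_0\to Z$ contracts no divisor.

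For a local section $h$ of $mA$, let $v(h)$ be the coefficient of $E$ in the pull-back of its divisor. Since $mB$ is integral,
$$v(h)\equiv ma\pmod{\mathbb Z}.\tag{1}$$
Put $V(h)=v(h)/a$, and call $\lambda(h)=V(h)/m$ the *slope* of a form $h$ of degree $m$. The anticanonical ring $R(Y)\subset R$ is generated by the forms of slope at least 1. Because $B$ is interior, every form is coprime to some form of slope greater than 1.

Put
$$P_m=\dim R(Y)_m,\qquad \Delta_m=P_m-P_{m-1},\qquad D=(-K_{Y_0})^3.$$
Then $0<D<A^3$. If $x\in R_1$ and $V(x)=1$, then $R(Y)/(x)$ embeds in $R/(x)$, and has dimension $\Delta_m$ in degree $m$.

When the centre is a point $p$, put $\delta=a^3E^3=A^3-B^3$. We say that forms *isolate* $p$ if $p$ is an isolated point of their common zero set. The next two lemmas are versions of the test class and untwisting methods of [CPR].

**Lemma 2.1.** *If forms of slope at least $\nu$ isolate $p$, then $A-\nu aE$ is nef, and $\nu\lambda(h)\delta<A^3$ for every form $h$. In particular $\nu\delta<A^3$.*

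*Proof.* The divisor $A-\nu aE$ is non-negative on curves contained in $E$ or disjoint from $E$. On any other curve one of the isolating forms does not vanish identically, which gives nefness. Now take $h'$ coprime to $h$ with $\lambda(h')>1$. Intersecting the two proper transforms with the nef divisor gives $A^3-\nu\lambda(h)\lambda(h')\delta\ge0$. ∎

**Lemma 2.2.** *Suppose four forms in $R(Y)$, of degrees $1,m_1,m_2,m_3$, define a rational map of degree 2, and that $D=2/(m_1m_2m_3)$. Then the link ends at a variety isomorphic to $X$.*

*Proof.* By the refined Bézout theorem [Fu, §12.3], a common zero of the forms on $Z$ would make the degree of the map less than $Dm_1m_2m_3$. So $Z$ is a double cover of $\mathbb P(1,m_1,m_2,m_3)$. The covering involution acts on $\operatorname{Cl}(Y)_{\mathbb Q}=\mathbb Q^2$ with invariants of rank one. Hence it exchanges the two boundary rays of the mobile cone. ∎

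### 2.2. Riemann–Roch on the weak Fano model

**Lemma 2.3.** *Suppose $P_1=P_2=P_3=1$.*

1. *If $(\Delta_4,\Delta_5)=(1,0)$, then $\Delta_6>0$ and $\Delta_7>0$.*
2. *If $(\Delta_4,\Delta_5)=(0,1)$, then $\Delta_6>0$ or $\Delta_7>0$.*
3. *If $(\Delta_4,\Delta_5)=(0,0)$, then $\Delta_8>0$, and at least two of $\Delta_7,\Delta_9,\Delta_{10}$ are positive.*

*Proof.* Reid's formula for the basket of $Y_0$ ([Re], [CC, §2]) gives $\sum b=6$ and
$$D=2-\sum\frac{b^2}r,\qquad \Delta_m=(m-1)(m-2)-\sum_{(b,r)}\sum_{k\ge1}\max(mb-kr,0).$$
All $\Delta_m$ are non-negative, since $P_1>0$.

Write each $(b,r)$ with $\frac1{k+1}\le\frac br\le\frac1k$ as a sum of copies of $(1,k)$ and $(1,k+1)$. Let $n_k$ be the total number of copies of $(1,k)$. The basket is called a *packing* of this collection, and packing does not decrease any $\Delta_m$. Let $e$ be the number of copies of $(2,5)$ obtained when $\frac25$ is used as a further subdivision point. Then $\sum n_k=6$, $n_2=2$, and
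$$\Delta_4=2-n_3,\qquad\Delta_5=4-2n_3-n_4+e,\qquad\Delta_6=8-3n_3-2n_4-n_5.$$

(1) Here $n_3=1$, $n_4=2$ and $e=0$. The basket is $2\times(1,2)$ together with a packing of $(1,3),2\times(1,4),(1,r)$. By Cauchy–Schwarz, $D\le1-16/(11+r)$. So $r\ge6$ and $\Delta_6=1$. If $r\ge7$, then $\Delta_7\ge1$. If $r=6$, then $D>0$ forces $(1,3)$ to be packed with $(1,4)$, and $\Delta_7=1$.

(2) Suppose $\Delta_6=0$. If $n_5=2$, then $D\le2-\frac{16}{10}-\frac25=0$. Otherwise the basket is $2\times(2,5),(1,4),(1,r)$. Then $D>0$ gives $r\ge7$, so $\Delta_7=1$.

(3) Here $n_3=2$ and $e=n_4\le1$. If $e=0$, the basket is $2\times(1,2),2\times(1,3)$ together with a packing of $(1,r),(1,r')$, where $r,r'\ge5$. Then $D>0$ gives $r+r'\ge13$, so $\Delta_8,\Delta_9,\Delta_{10}>0$. If $e=1$, the basket is $(1,r)$ together with a row of the following table.

| Other points | $D>0$ requires | Lower bound for $(\Delta_7,\dots,\Delta_{10})$ |
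|---|---|---|
| $(1,2),(2,5),(1,3),(1,4)$ | $r\ge9$ | $(0,1,1,1)$ |
| $(1,2),(3,8),(1,4)$ | $r\ge9$ | $(0,2,1,1)$ |
| $(3,7),(1,3),(1,4)$ | $r\ge8$ | $(1,1,1,0)$ |
| $(1,2),(2,5),(2,7)$ | $r\ge8$ | $(1,1,0,1)$ |
| $(3,7),(2,7)$ | $r\ge8$ | $(2,1,1,1)$ |

This proves the lemma. ∎

**Lemma 2.4.** *Suppose $P_2=0$ and $D<1/30$. Then $P_3=0$ and $P_6,P_7\ge1$. Moreover, either $P_4=1$ or $(P_4,P_5,P_{10})=(0,1,4)$.*

*Proof.* The baskets of terminal weak Fano 3-folds with $P_2=0$ are listed in [CC, Theorem 3.5], together with $P_3,\dots,P_8$. Five have $D<1/30$, and four of these have $P_4=1$. The other is $2\times(1,2),3\times(2,5),(1,3),(1,4)$, for which Reid's formula gives $P_{10}=4$. ∎

### 2.3. Divisorial extractions

We need the following cases of the classification. In each, $Y\to X$ is a weighted blow up in suitable analytic coordinates.

* **Quotient points** $\frac1r(1,c,r-c)$ [Km2]. The weights are $\frac1r(1,c,r-c)$, with $a=1/r$ and $\delta=1/(rc(r-c))$.
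* **$cA/r$ with basket $2\times(1,r)$, $r\ge3$** [Kk]. The weights are $\frac1r(r_1,r_2,ra,r)$, and $\delta=a^2(1/r_1+1/r_2)$. Either $a=1/r$ and $(r_1,r_2)$ is $(1,r-1)$, $(1,2r-1)$ or $(r+1,r-1)$, or $a=2/r$ and $(r_1,r_2)=(r+2,r-2)$.
* **$cAx/4$ with basket $(1,4),k\times(1,2)$** ([Kk], [Ha, §7]). The weights are $\frac14(j,j+2,1,2)$ with $j\le2k+1$ odd. Here $a=1/4$ and $\delta=1/(4j+8)$.
* **$cD/3$**, with basket $2\times(1,3)$ ([Kk], [Ha, §9]). Here $a=1/3$. The weights are $\frac13(1,2,3,4)$ with $\delta=1/12$, or $\frac13(1,4,5,6)$ with $\delta=1/30$.

If a coordinate occurs in the linear part of $h$ on the index one cover, then $v(h)$ is at most its weight.

Finally, a terminal point has a Du Val anticanonical section through it [Re, §6]. By inversion of adjunction the corresponding pair is canonical. So for any centre $p$ there is a local section $\zeta$ of $A$ with
$$0<V(\zeta)\le1.\tag{2}$$

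## 3. Birational rigidity via lifting of sections

Let the centre be a point $p$, and let $\phi$ be a section of $mA$ near $p$. We say that $\phi$ *lifts to degree $m$* if $V(h-\phi)\ge m$ for some $h\in R_m$. If $p$ has index $r$, we use a local generator of $rA$ to identify sections whose degrees are congruent modulo $r$.

**Lemma 3.1.** *Suppose $\phi$ does not lift to degree $m$. Then there are an irreducible curve $C\ni p$ and a number $\alpha\ge1$ such that, with $j=1+\operatorname{mult}_C\phi$, every form $h\in R(Y)$ satisfies*
$$\frac{(j+\alpha)^2}{\alpha}\,\lambda(h)\deg C<(m+1)^2A^3,\tag{3}$$
$$\operatorname{mult}_Ch\ge\frac{j+\alpha}{(m+1)\alpha}\,V(h).\tag{4}$$
*In particular all forms in $R(Y)$ vanish on $C$, and*
$$4j\deg C<(m+1)^2A^3.\tag{5}$$

*Proof.* Choose $k>m+1$ such that $R(Y)_k$ generates the $k$-th Veronese subring of $R(Y)$. Let $M\subset X$ be a general member of the corresponding mobile system. Let $H$ be the divisor of a form $h_0$ of slope greater than 1. Take a log resolution $\pi\colon W\to X$ of the system and of $H$, on which $E$ appears. For small rational $\varepsilon>0$ put
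$$\Gamma=(m+1)\Big(\frac{1-\varepsilon}kM+\frac{\varepsilon}{V(h_0)}H\Big).$$
Then $v(\Gamma)\ge(m+1)a$, and $(m+1)A-\Gamma$ is ample. By Kawamata–Viehweg vanishing, the subsheaf
$$\mathcal J=\pi_*\mathcal O_W\big(K_W+\lceil\pi^*((m+1)A-\Gamma)\rceil\big)\subset\mathcal O_X(mA)$$
has $H^1(X,\mathcal J)=0$.

Write $\ell$ for log discrepancy over $X$. A local section $\psi$ lies in $\mathcal J$ exactly when $\omega(\psi)+\ell(\omega)>\omega(\Gamma)$ for the valuations $\omega$ of all prime divisors on $W$. Taking $\omega=v$ and using (1), we see that such sections have $V(\psi)\ge m$.

Suppose $\phi$ lies in $\mathcal J$ on a punctured neighbourhood of $p$. Then its class extends by zero to a global section of $\mathcal O_X(mA)/\mathcal J$. This section comes from $R_m$, so $\phi$ lifts, contrary to assumption.

The coefficients of $\Gamma$ are less than 1. Hence the condition fails for a divisor on $W$ whose centre is a curve $C\ni p$. There are finitely many such divisors. Letting $\varepsilon\to0$, we find one with
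$$\frac{\omega(M)}k\ge\beta:=\frac{\omega(\phi)+\ell(\omega)}{m+1}.$$
By the choice of $k$, we have $\omega(h)\ge\beta\deg h$ for all forms $h\in R(Y)$. Apply this to $h^N$ times a general form of degree $N(V(h)-\deg h)$, with $N$ sufficiently divisible. This gives $\omega(h)\ge\beta V(h)$.

Now $X$ is smooth at the generic point of $C$, so $\omega$ can be viewed as a divisorial valuation of a smooth surface germ. Rescale it to take the value 1 on the maximal ideal, and let $\alpha\ge1$ be its skewness. By [FJ, Chapter 3],
$$\ell(\omega)\ge1+\alpha,\qquad\omega(h)\le\alpha\operatorname{mult}_Ch,\qquad(h\cdot h')_C\ge\omega(h)\omega(h')/\alpha,$$
where $(h\cdot h')_C$ is the intersection multiplicity along $C$. Thus $\beta\ge(j+\alpha)/(m+1)$, and (4) follows. For (3), take $h'$ coprime to $h$ of slope greater than 1, and use $(h\cdot h')_C\deg C\le\deg h\,\deg h'\,A^3$. ∎

## 4. Complete intersection Fano 3-folds

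### 4.1. Okada's list

The twelve families of degree at most $1/10$ are the following [IF, Ok]. The other six appear in Section 5.

| No. | Family | $A^3$ | Basket |
|---|---|---|---|
| 45 | $X_{10,12}\subset\mathbb P(1,2,4,5,5,6)$ | $1/10$ | $5\times(1,2),2\times(1,5)$ |
| 47 | $X_{10,12}\subset\mathbb P(1,3,4,4,5,6)$ | $1/12$ | $(1,2),2\times(1,3),3\times(1,4)$ |
| 51 | $X_{10,14}\subset\mathbb P(1,2,4,5,6,7)$ | $1/12$ | $5\times(1,2),(1,4),(1,6)$ |
| 59 | $X_{12,14}\subset\mathbb P(1,4,4,5,6,7)$ | $1/20$ | $2\times(1,2),3\times(1,4),(1,5)$ |
| 60 | $X_{12,14}\subset\mathbb P(2,3,4,5,6,7)$ | $1/30$ | $7\times(1,2),2\times(1,3),(2,5)$ |
| 64 | $X_{12,16}\subset\mathbb P(1,2,5,6,7,8)$ | $2/35$ | $4\times(1,2),(2,5),(1,7)$ |
| 71 | $X_{14,16}\subset\mathbb P(1,4,5,6,7,8)$ | $1/30$ | $(1,2),2\times(1,4),(2,5),(1,6)$ |
| 75 | $X_{14,18}\subset\mathbb P(1,2,6,7,8,9)$ | $1/24$ | $5\times(1,2),(1,3),(1,8)$ |
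| 76 | $X_{12,20}\subset\mathbb P(1,4,5,6,7,10)$ | $1/35$ | $2\times(1,2),2\times(1,5),(2,7)$ |
| 78 | $X_{16,18}\subset\mathbb P(1,4,6,7,8,9)$ | $1/42$ | $2\times(1,2),(1,3),2\times(1,4),(1,7)$ |
| 84 | $X_{18,30}\subset\mathbb P(1,6,8,9,10,15)$ | $1/120$ | $2\times(1,2),2\times(1,3),(1,5),(1,8)$ |
| 85 | $X_{24,30}\subset\mathbb P(1,8,9,10,12,15)$ | $1/180$ | $(1,2),(1,3),(1,4),(2,5),(1,9)$ |

The Hilbert series determines the basket [CC, §2], so the table applies to every Fano 3-fold in these families. The index of a point is the greatest common divisor of the weights of its nonzero coordinates. A point contributing a single pair to the basket is a quotient point, and $X$ is quasi-smooth there.

Each family has variables of weights $d_1/2$ and $d_2/2$. Their coordinate points are not on $X$, since these indices do not occur in the basket. (In No. 45 we choose the variables of weight 5 so that this holds.) Their squares therefore appear in $f$ and $g$, and the other four variables define a finite morphism to a weighted projective 3-space. We call these four the *base variables*.

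**Lemma 4.1.** *Every curve $C\subset X$ has $\deg C\ge A^3$.*

*Proof.* We may assume $C$ is irreducible. For some two base variables, of weights $b$ and $b'$, the ratio of their powers of degree $\operatorname{lcm}(b,b')$ is non-constant on $C$. So $\deg C\ge1/\operatorname{lcm}(b,b')$. This suffices except in Nos. 45 and 64. In No. 45 the divisor $10A$ is Cartier.

In No. 64 a counterexample would lie in $(x=y=0)$ and map birationally to $\mathbb P(5,7)$. Its graded ring would be $\mathbb C[z,s]$, so $t$ would vanish on it. This is impossible, because $f\equiv t^2+czs$ modulo $(x,y)$, and $c\ne0$ by quasi-smoothness at $p_s$. ∎

### 4.2. Proof of Theorem 1.2

**Proposition 4.2.** *For every Fano 3-fold in these twelve families, the centre of a Sarkisov link is a non-Gorenstein point.*

*Proof.* If the centre is a curve $C$, then $V=\operatorname{mult}_C$. Two coprime forms of slope greater than 1 give $\deg C<A^3$, against Lemma 4.1.

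Let the centre be a Gorenstein point $p$. By (5) and Lemma 4.1, a local generator of $A$ lifts to degree 1. This rules out No. 60, and in the other families shows that $x(p)\ne0$. A curve $C$ through $p$ then meets $(x=0)$ properly. So $\deg C\ge1/r_{\max}$, where $r_{\max}$ is the largest index in the basket.

If $R_2=\langle x^2\rangle$, then the section $\zeta$ of (2) does not lift to degree 2. But $1/r_{\max}\ge\frac94A^3$ in these families, contradicting (5).

There remain Nos. 45, 51, 64 and 75. Here $R_2=\langle x^2,y\rangle$, $R_3=xR_2$ and $1/r_{\max}\ge2A^3$. We may assume $y(p)=0$.

Suppose $V(y)<2$. Then $V(y)<V(\zeta y)<3$, so $\zeta y$ does not lift to degree 3. Let $C$ be the curve of Lemma 3.1. If $y$ vanishes on $C$, then $j\ge2$ and (5) gives $\deg C<2A^3$. Otherwise $\deg C\ge\frac12$, whereas (5) gives $\deg C<4A^3\le\frac25$. Both are impossible.

Suppose $V(y)\ge2$. Then $y\in R(Y)$, and $\zeta$ does not lift to degree 2. By (3), $(1+\alpha)^2/\alpha<9/2$, so $\alpha<2$. By (4), $\operatorname{mult}_Ch>\frac12\deg h$ for all forms $h\in R(Y)$. In particular $\operatorname{mult}_Cy\ge2$. Intersecting $y$ with a coprime form in $R(Y)$ gives $\deg C<2A^3$, again a contradiction. ∎

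Under the hypothesis of Theorem 1.2, the centre is therefore a quotient point, and $X$ is quasi-smooth along the singular locus of the ambient space. For Fano 3-folds in Okada's families with the latter property, a quotient point either is not a maximal centre or initiates a link from $X$ to itself [KOPP, Setting 5.1 and Proposition 5.15]. This proves Theorem 1.2. ∎

### 4.3. Proof of Theorem 1.1: the six rigid families

Now let $A^3\le1/30$. By Proposition 4.2 the centre is a point $p$ of index $r\ge2$. The lower bounds for slopes below come from (1).

#### 4.3.1. Exclusion via lifting

Let $r=2$. The point $p$ is isolated by the base variables of odd weight, together with binomials in pairs of base variables of even weight. A curve through $p$ on which such a form does not vanish has degree at least $1/(2b)$ in the first case and $1/\operatorname{lcm}(b,b')$ in the second, where $b,b'$ are the weights involved. So in Nos. 60, 71, 76, 78, 84, 85, curves through $p$ have degree at least
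$$\tfrac1{10},\ \tfrac1{12},\ \tfrac1{14},\ \tfrac1{14},\ \tfrac1{40},\ \tfrac1{40}$$
respectively. Each bound is at least $\frac94A^3$. By (5), all local sections of $A$ and of $2A$ lift. In particular some element of $R_2$ is nonzero at $p$. This is impossible except in No. 60, which is treated in 4.3.4.

Let $r=3$ in No. 84. Then $x,z,s$ isolate $p$, so curves through $p$ have degree at least $1/30=4A^3$. Hence a local generator of $3A$ lifts. This is impossible, since $R_3=\langle x^3\rangle$ vanishes at $p$.

#### 4.3.2. Exclusion via test classes

In each row below $\nu\delta\ge A^3$, which contradicts Lemma 2.1.

| No. | $r$ | Isolating forms | $\nu$ | $\delta$ |
|---|---|---|---|---|
| 60 | 5 | $x,y,z$ | $1$ | $1/30$ |
| 71 | 6 | $x,y,z$ | $1$ | $1/30$ |
| 78 | 3 | $x,y,t$ | $1/7$ | $1/6$ |
| 78 | 7 | $x,y,z$ | $1$ | $1/42$ |
| 84 | 5 | $x,y,z$ | $1/6$ | $1/20$ |
| 84 | 8 | $x,y,w$ | $7/15$ | $1/56$ |
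| 85 | 3 | $x,y,t$ | $1/10$ | $1/6$ |
| 85 | 4 | $x,z,t$ | $1/9$ | $\ge1/20$ |
| 85 | 5 | $x,y,z$ | $3/8$ | $1/30$ |
| 85 | 9 | $x,y,w$ | $2/5$ | $1/72$ |

The isolating forms are three base variables, except for the triple $x,y,w$. Modulo that triple, $g$ is a nonzero multiple of the cube of the variable of weight 10.

**Family No. 71, $r=5$.** Here $\delta=A^3$, and $x,y,t$ isolate $p$ with $\nu=1/6$. So $V(x)<6$, that is, $V(x)=1$. The blow up has weights $\frac15(1,2,3)$, so $V(t-cxz)\ge6$ for some constant $c$. Then we can take $\nu=1$, a contradiction.

**Family No. 60, $r=3$.** We may assume $p=p_y$. The forms $x,t,s$ isolate $p$, since $z^3$ appears in $f$. If $a=2/3$, then $\nu=1/10$ and $\delta=8/15$ give a contradiction. If $a=1/3$, then $\nu=2/5$, so $\delta<1/12$.

This leaves only the weights $\frac13(1,4,5,6)$, with $\delta=A^3$. Lemma 2.1 gives $V(x)<5$, so $V(x)=2$. The spaces of initial forms with $V=2$ and with $V=3$ are one-dimensional. Hence some $t-cxy$ lies in $R(Y)$, and so does either $z$ or some $s-c'xz$. Again we can take $\nu=1$, a contradiction.

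**Families No. 71 and No. 78, $r=4$.** We may assume $p=p_y$. It is isolated by $x,z,t$. If $a=1/2$, then $\delta=1/6$, and $\nu=1/5$ or $1/7$ respectively, a contradiction.

So $a=1/4$. Then $\delta\ge1/30\ge A^3$, and we can take $\nu=1/5$. Hence $V(x)=1$, and no collection of forms in $R(Y)$ isolates $p$. Also $\Delta_4=0$. In both families $yt^2$ appears in $g$, by quasi-smoothness at $p_t$.

In No. 78 we have $\Delta_5=0$. Modulo $x$, the forms of degrees $7,8,9,10$ vanishing at $p$ are spanned by $t,s,w,yz$. Also $g$ is a combination of $w^2,z^3,yt^2,yzs,y^3z$ in which the first three appear. So $x$, $s$ and any two of $t,w,yz$ isolate $p$. This contradicts Lemma 2.3(3).

In No. 71, modulo $x$, the equation $f$ is a combination of $s^2,tw,y^2t,yz^2$, and $g$ is a combination of $w^2,yt^2,y^2w,z^2t,yzs$. In each list the first two monomials appear. So each of the triples $(x,z,t)$, $(x,z,s)$, $(x,yz,w)$ isolates $p$. By Lemma 2.3, the only remaining possibility is $\Delta_5=\Delta_9=0$ and $\Delta_7,\Delta_8>0$.

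After a change of coordinates, then, $V(s)\ge7$ and $V(w)\ge8$. The variable $s$ has nonzero linear part at $p$, because $f$ and $g$ have even degree. So $V(s)\le5$ if $p$ is a quotient or $cAx/4$ point. At a non-quotient $cA/4$ point, $w$ spans the invariant part of the cotangent space of the index one cover, so $V(w)\le4$. Both are contradictions.

#### 4.3.3. Involutions

**Family No. 76.** Quasi-smoothness at $p_s$ shows that $zs$ appears in $f$.

Let $r=7$. Then $x,y,z,t\in R(Y)$ isolate $p$, so $B$ is nef and $D=\frac1{35}-\frac1{84}=\frac2{4\cdot5\cdot6}$. In the remaining variables $s,w$, the equation $f$ is linear and $g$ is quadratic. Their leading forms are coprime, as one sees modulo $x$. So $x,y,z,t$ define a map of degree 2, and Lemma 2.2 applies.

Let $r=5$ and $p=p_z$. This point is isolated by $x,y,s$.

Suppose $a=2/5$. The weights are $\frac15(7,3,2,5)$, and $\delta=8/105$. The three forms have slopes at least $1,\frac38,\frac27$. Lemma 2.1 excludes $v(x)\ge7/5$, so $v(x)=2/5$. Then $v(s-cx^2z)\ge9/5$ for some $c$. We can now take $\nu=3/8$, and $\nu\delta=A^3$, a contradiction.

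So $a=1/5$, $\delta\ge1/60$, and we can take $\nu=2/7$. Lemma 2.1 gives $V(x)=1$. Since $y\in R(Y)$ and $z(p)\neq0$, we have $(\Delta_4,\Delta_5)=(1,0)$. By Lemma 2.3(1) we may assume $t,s\in R(Y)$. So $B$ is nef and $\delta<1/35$. This forces $p$ to be a non-quotient point blown up with weights $\frac15(6,4,1,5)$. Then
$$D=\tfrac1{35}-\tfrac1{60}=\tfrac2{4\cdot6\cdot7}.$$

The monomials $z^4$ and $z^2w$ do not appear in $g$, since $p$ is a non-quotient point of $X$. Also $V(y+cx^4)=4$ for every $c$. Comparing the terms of least $V$ shows that $z^2x^2$ does not appear in $f$, and that $z^3xy$ and $z^3x^5$ do not appear in $g$. So $f$ is linear and $g$ is quadratic in $z,w$, again with coprime leading forms. Lemma 2.2 applies to $x,y,t,s$.

#### 4.3.4. Points of index two in Family No. 60

By 4.3.1, $x(p)\ne0$, curves through $p$ have degree at least $1/10$, and all local sections of $A$ lift. Since $R_1=0$, it follows that $V(\zeta)=1$. We have $P_2=0$, so Lemma 2.4 applies. It gives $V(y)<3$, and forms $h_6,h_7\in R(Y)$ of degrees 6 and 7. We may assume $p=p_x$.

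Let $C\ni p$ be an irreducible curve. If $y|_C\ne0$ then $\deg C\ge1/6$, and if $z|_C\ne0$ then $\deg C\ge1/4$.

Suppose $y|_C\ne0$ and $\deg C<1/4$. The image of $C$ in $\mathbb P(2,3,5)$ passes through $p_x$ and has an equation of degree at most 7. So it is $(t=cxy)$, and $C$ maps to it birationally. Thus $\deg C=1/6$, and $C=(z=t=s=w=0)$ in suitable coordinates. We call such a curve a *line*. Since $X$ has codimension two and is generically smooth along $C$, we have:

$(*)$ The differentials of the forms with $\operatorname{mult}_C\ge2$ span at most two dimensions of $\langle dz,dt,ds,dw\rangle$ over $\mathbb C(x,y)$.

*Case I: $P_4=1$ and $V(y)<2$.* Here $z\in R(Y)$, and $y^2$ does not lift to degree 4. By (5), $j\deg C<5/24$. If $y|_C=0$ then $j\ge3$, which is impossible. So $C$ is a line.

Now (3) gives $\alpha<3$ and $V(z)<5$. By (4), the forms $z,h_6,h_7$ all have multiplicity at least 2 along $C$. The form $h_6\in\langle s,xz\rangle$ is not a multiple of $xz$, as $V(xz)<6$. The form $h_7\in\langle w,xt,yz\rangle$ is not a multiple of $yz$, as $V(yz)<7$. So the three differentials are independent, contradicting $(*)$.

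*Case II: $P_4=1$ and $V(y)\ge2$.* Now $\zeta$ does not lift to degree 3. By (5), $\deg C<2/15$. So $y$ and $z$ vanish on $C$, and $C$ passes through $p_t$. By (3), $\alpha<3$ and $V(z)<16/3$. By (4), $\operatorname{mult}_Ch_6\ge3$.

The index one cover at $p_t$ is smooth. On it, $y$ and $s$ belong to a coordinate system, and $z$ vanishes to order at least 2. So $h_6$ involves neither $s$ nor $y^2$, and is a multiple of $xz$. This contradicts $V(z)<6$.

*Case III: $(P_4,P_5,P_{10})=(0,1,4)$.* Here $V(z)<4$, and we may assume $t\in R(Y)$. Any curve given by Lemma 3.1 misses $p_t$, so its degree lies in $\frac16\mathbb Z$. By (5), $\zeta$ lifts to degree 3, and so $V(y)=1$.

It follows that $y^3$ does not lift to degree 5. The resulting curve has degree less than $3/10$, hence equal to $1/6$. It lies in $(z=t=0)$, so it is a line. By (3), $\alpha<5$ and $V(t)<9$. By (4), every form in $R(Y)$ has multiplicity at least 2 along $C$.

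Since $V(xz)<6$, we may take $s=h_6$. By $(*)$, all forms in $R(Y)$ lie in the ideal $(t,s)+(z,w)^2$. So $h_7$ is a multiple of $xt$, whence $V(t)\ge7$. Also
$$R(Y)_{10}\subset\langle t^2,zs,x^2s,xyt,xz^2\rangle.$$
But $V(xz^2)<8\le V(xyt)<10$. Therefore $P_{10}\le3$, a contradiction.

Thus the only links in the six families are those of 4.3.3, and they return to $X$. This proves the positive part of Theorem 1.1. ∎

## 5. Non-rigid members

### 5.1. Construction of the blow up

We construct complete intersections $X=\operatorname{Proj}R$ with the following properties.

1. Both $X$ and $S=X\cap(x=0)$ are quasi-smooth outside one point $p$.
2. Near $p$, the variety $X$ is $(\Phi=0)\subset\mathbb C^4/\mu_r$. We blow up with weights $\frac1r(c_1,\dots,c_4)$, where $c_1=1$. Here $\Phi=\Phi_0+\Phi_1+\cdots$, with $\Phi_i$ of weight $d+ir$ for the weights $c_i$. The polynomial $\Phi_0$ is irreducible, and $\sum c_i=d+r+1$.
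3. The blow up $Y$ is terminal and analytically $\mathbb Q$-factorial along $E$.
4. All curves on $E=(\Phi_0=0)\subset\mathbb P(c_1,\dots,c_4)$ are numerically proportional.

Near $E$, the variety $Y$ is the $\mathbb C^*$-quotient of $\Phi_0+e\Phi_1+e^2\Phi_2+\dots=0$, where $e$ has weight $-r$. Property 4 holds whenever $E$ is a cone over an irreducible curve, since every curve then degenerates to a sum of rulings and copies of the base.

**Lemma 5.1.** *Such an $X$ is a Fano 3-fold with $\operatorname{Cl}X=\mathbb ZA$. Suppose moreover that $B$ is nef, and that $Y\dashrightarrow X'$ is a birational contraction to a normal well-formed complete intersection of the same type, contracting a divisor other than $E$. Then $X'$ is a Fano 3-fold.*

*Proof.* The surface $S$ is normal, with trivial canonical class and trivial generic stabiliser. So the singularities of $X\setminus p$ have type $\frac1n(1,b,-b)$ with $b$ prime to $n$. The discrepancy of $E$ is $1/r$, so $X$ is terminal.

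The proper transform of a Weil divisor on $X$ is $\mathbb Q$-Cartier. By property 4 it becomes numerically trivial over $X$ after adding a multiple of $E$, and then it descends by the base point free theorem. So $X$ is $\mathbb Q$-factorial. Every Weil divisor is then locally a multiple of $K_X$ [Km1, Corollary 5.2]. It therefore defines a line bundle on the punctured affine cone, which is trivial by Grothendieck's theorem [Gr, XI.3.13]. Hence $\operatorname{Cl}X=\mathbb ZA$.

The pull-back of $-K_{X'}$ is big and spans the second boundary ray of the mobile cone of $Y$. If $B$ lay on that ray, we would have $B^3=(-K_{X'})^3=A^3$, which is false. So $B$ is nef, big and interior. The 2-ray game on $Y$ has no anti-flips, and is a Sarkisov link ending at $X'$ [AZ, Theorem 3.3]. ∎

### 5.2. Twisted quadratic involutions

In this subsection we name the variables $x,y,u,w,z,t$, where $x$ has weight 1. Let $r=\deg z$ and $d=\deg h$, with data as follows.

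| No. | $(d_1,d_2)$ | Weights of $z,t$ | Weights of $y,u,w$ | $h$ | Type |
|---|---|---|---|---|---|
| 8 | $(4,6)$ | $2,2$ | $1,2,3$ | $yw+u^2$ | I |
| 14 | $(6,6)$ | $2,2$ | $3,2,3$ | $yw+u^3$ | I |
| 20 | $(6,8)$ | $2,4$ | $3,2,3$ | $yw+u^3$ | I |
| 31 | $(8,10)$ | $4,2$ | $3,4,5$ | $yw+u^2$ | I |
| 45 | $(10,12)$ | $5,2$ | $4,5,6$ | $yw+u^2$ | I |
| 59 | $(12,14)$ | $4,6$ | $5,4,7$ | $yw+u^3$ | I |
| 24 | $(6,10)$ | $4,2$ | $2,5,3$ | $w^2+y^3$ | II |
| 37 | $(8,12)$ | $3,2$ | $4,5,6$ | $w^2+y^3$ | II |
| 47 | $(10,12)$ | $3,4$ | $4,5,6$ | $w^2+y^3$ | II |
| 51 | $(10,14)$ | $4,6$ | $2,7,5$ | $w^2+y^5$ | II |

Put $b=x^{r+\deg t}$, except that $b=u$ in No. 37. Choose general $c,q,k\in\mathbb C[x,y,u,w,t]$ of the appropriate degrees, and define
$$\begin{aligned}X&:\quad z^2t+zb+c=h+tq+(zt+b)k=0,\\X'&:\quad z^2t+zb+c=h+tq-ztk=0.\end{aligned}$$
The substitution $z\mapsto-z-b/t$ is an isomorphism between their open sets $t\ne0$. Let $p=p_z$. A subscript 0 on $c,q,k$ means that we set $t=0$.

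**Quasi-smoothness.** We apply Bertini's theorem to the two equations in turn. On $x\ne0$ there are no base points, except for the locus $t=u=h=c_0=0$ in No. 37. There $dh$ and $dc_0$ are independent in the variables $y,w$. So it remains to check $S$.

On $S\cap(t\ne0)$, both equations contain a power of $t$, with the following exceptions.

* In Nos. 20 and 51, $k$ is a constant, so the second hypersurface is quasi-smooth. The first equation has no base point on it other than $p_t$ in No. 51. There the differentials are $dy$ and $dz$.
* In Nos. 47 and 59, the first equation is, up to coefficients, $z^2t+u^2+w(y+t)$ or $t(z^2+u^2)+w^2+y^2u$. It fails to be quasi-smooth at one point. The second equation contains a power of $t$ and avoids that point.

On $S\cap(t=0)$, outside No. 37, we need the curves $h=0$ and $c_0=0$ in the variables $y,u,w$ to be transversal. The only base points on $h=0$ are $p_y$ in Nos. 20, 31 and 59, and $p_w$ in No. 20. There $c_0$ has differential $du$, and $h$ has differential $dw$ or $dy$. In No. 37 the equations restrict to $zu+y^2$ and $w^2+y^3$. Their differentials are independent except at $p$ and $p_u$. At $p_u$ the full differentials span $\langle dz,dt\rangle$.

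**The blow up.** At $p$ the first equation gives $t=-b-c$. Give $x,y,u,w$ their degrees as weights $c_i$. Then
$$\Phi_0=h,\qquad\Phi_1=-(bq_0+c_0k_0).$$
The divisor $E$ is a cone with vertex $p_x$. The divisor $B$ is nef, since $x,y,u,w$ have slope 1 and isolate $p$.

In type I, $dh$ vanishes only at $p_x$, where $\Phi_1\ne0$. The only singularities of $Y$ on $E$ are $\frac1n(1,r,-r)$ for $n=\deg y$ and $n=\deg w$.

In type II, $dh$ vanishes along $y=w=0$. On this line $\Phi_1$ has simple zeros, all with $x\ne0$ and $b\ne0$. At these zeros $Y$ has the factorial $cA_1$ singularity $w^2+y^n+ee'=0$, with $n=3$ or $5$. The other singularities on $E$ are the terminal point $\frac1{\deg u}(1,\deg y,\deg w)$ and, in Nos. 37 and 47, a point $\frac12(1,1,1)$.

So properties 1–4 hold. The divisor $X'\cap(t=0)$, given by $h=zb+c_0=0$, is reduced and irreducible. Hence $X'$ is normal. The divisor $E$ maps onto it birationally, because $-z-b/t=c/(zt)$ restricts to $-c_0/b$ on $E$. By Lemma 5.1, both $X$ and $X'$ are Fano 3-folds.

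**The two models differ.** In type II, $X'$ is singular at the points $t=y=w=\Phi_1=0$, $z=-c_0/b$. These points are Gorenstein, whereas $X$ has no Gorenstein singular point.

In type I, the index one covers of $X$ and $X'$ at $p_z$ are semi-quasihomogeneous. Up to a coefficient, their principal parts are $h+x^{d+r}$ and $h+bk_0$. (For the first, lower the weight of $x$ to $d/(d+r)$.) Their Milnor numbers are $(d/r-1)(d+r-1)$ and $(d/r-1)(d-1)$. Since $p$ is the only non-quotient point of $X$, we again have $X\not\cong X'$.

### 5.3. The two remaining families

**Family No. 64.** Put $\theta=yw+z^2$. For general constants $\gamma_i$, let
$$f=y\theta+\gamma_1t^2+\gamma_2zs+\gamma_3x^{12},\qquad g=t\theta+\gamma_4ys^2+\gamma_5w^2+\gamma_6x^9s.$$
On $x\ne0$, the equation $f$ has no base points, and $\partial g/\partial s\ne0$ at the base points of $g$. The base loci of the two equations meet $S$ only in $p_y,p_z,p_s$. The surface $S$ is quasi-smooth at the last two. So property 1 holds with $p=p_y$.

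Eliminate $w$ at $p$, and give $x,z,t,s$ the weights $\frac12(1,5,6,9)$. Then
$$\Phi_0=\gamma_4s^2+\gamma_6x^9s-\gamma_1t^3-\gamma_3x^{12}t,\qquad\Phi_1=\gamma_5z^4-\gamma_2zts.$$
Thus $E$ is a cone with vertex $p_z$ over a quasi-smooth curve. The singularities of $Y$ on $E$ are $\frac15(1,1,4)$ and $\frac13(1,1,2)$. So $X$ is a Fano 3-fold.

The forms $x,z,t,s$ lie in $R(Y)$ and isolate $p$, so $B$ is nef, with $B^3=1/42$. The coprime forms $s$ and $w$ have $V(s)=9$ and $V(w)=10$. Their proper transforms have classes $7B-E$ and $8B-E$. So $B$ is interior to the mobile cone, and $Y$ begins a Sarkisov link.

Suppose this link ends by contracting a divisor $E'\sim mB-kE$ to give $X'\cong X$. As $B$ generates $\operatorname{Cl}X'$, we have $k=1$. The divisor $E'$ spans a boundary ray of the effective cone, so $m\le7$. No form of degree at most 6 has slope greater than 1, since $x,z,t$ have algebraically independent initial forms. So $m=7$. But then $xs$ and $w$ give two independent sections of $B+E'$, and hence of $-K_{X'}$. This contradicts $h^0(X,-K_X)=1$. So $X$ is not rigid.

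**Family No. 75.** Put $\theta=y^2s-z^2$ and $N=\theta^2-s^3$. For general constants $\gamma_1,\gamma_2$, let
$$\begin{aligned}F&=t^2+x^{14}-2x^5w+\gamma_1x^6s+\gamma_2x^2\theta,\\G&=w^2+x^4(t^2+x^{14})+x^{10}s-\gamma_1x^6\theta-\gamma_2x^2s^2.\end{aligned}$$
Define $X$ by $f=y\theta+zs+F$ and $g=z\theta+ys^2+G$. Define $X'$ by replacing $F$ with $-F$. On both we have $sF^2-G^2=\theta N$. It follows that the substitution
$$y'=(\theta F+sG)/N,\qquad z'=-(s^2F+\theta G)/N$$
preserves $\theta$, and is an isomorphism between their open sets $N\ne0$.

*Quasi-smoothness.* The surface $S$ is $t^2+f_0=w^2+g_0=0$, where $f_0=y\theta+zs$ and $g_0=z\theta+ys^2$. In $(y,z,s)$-space, $f_0$ is singular only at the origin, and $g_0$ only along the $y$-axis. Their common zeros are the $y$-axis and the $s$-axis, and they are transversal along the latter. So $S$ is quasi-smooth outside $p=p_y$.

Now set $x=1$. By generic smoothness, a singular point of $X$ is also singular on the total space of the family over $(\gamma_1,\gamma_2)$. Since $\det\partial(f,g)/\partial(\gamma_1,\gamma_2)=N$, it lies on $N=0$.

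* If $s=0$, then $z=0$ and $t^2+1-2w=w^2+t^2+1=0$. The Jacobian in $t,w$ is $4t(w+1)\ne0$.
* If $s\ne0$, the vanishing combination of differentials is that of $\tau f+g$, where $\tau$ is the value of $\theta/s$. Let $\kappa$ be its formal derivative with respect to $\theta$. The derivatives in $y$ and $z$ give $\kappa y=-s$ and $\kappa z=\theta$. Then $\kappa^2\theta=s^3-\theta^2=0$, although $\kappa$ and $\theta$ are nonzero.

So property 1 holds.

*The blow up.* At $p$, set $y=1$ and eliminate $s$ using $f$. The local equation is $g-zf=G-zF+s\theta$. Give $x,z,t,w$ the weights $\frac12(1,4,7,9)$. Then $s$ and $\theta$ have initial forms $z^2$ and $-z^3$, and
$$\Phi_0=(w+x^5z)^2-(z-x^4)(t^2+x^{14}),\qquad\Phi_1\equiv-z^5\pmod{\gamma_1,\gamma_2}.$$
The differential $d\Phi_0$ vanishes only at $p_z$ and at two points with $x=z=1$. There $\Phi_1\ne0$. So the singularities of $Y$ on $E$ are $\frac14(1,1,3)$ and $\frac17(1,2,5)$.

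The three sections $x=0$ and $t=\pm ix^7$ of $E$ have irreducible support, and their complement is open in $\mathbb C^2$. This gives property 4. The forms $x,t,s,w,\theta$ have slope 1 and isolate $p$, so $B$ is nef.

*The second model.* On the locus $x=1$, $N=0$, $s\ne0$, write $s=\tau^2$ and $\theta=\tau^3$. Define $\Sigma_\pm=(G\pm\tau F=0)\subset\mathbb C^3_{\tau,t,w}$. Explicitly,
$$\begin{aligned}\Sigma_+&:\ (w-\tau)^2+(1+\tau)(t^2+1)=0,\\\Sigma_-&:\ (w+\tau)^2+(1-\tau)(t^2+1)=2\gamma_1\tau^3+2\gamma_2\tau^4.\end{aligned}$$
Solving for $\tau y+z$ and $\tau y-z$ identifies this locus with the open set $\tau F\ne0$ of $\Sigma_-$ for $X$, and of $\Sigma_+$ for $X'$. So $X'\cap(N=0)$ is a reduced and irreducible divisor, and $X'$ is normal.

On $X$ we have $yN=sG-\theta F$, so $V(N)=26$. The numerators of $y'$ and $z'$ have $V\ge28$ and $V\ge32$. Hence $y'/x^2$ and $z'/x^6$ are regular at the generic point of $E$. So $E$ maps birationally to $\Sigma_+$, with $\tau=-z$. By Lemma 5.1, $X$ and $X'$ are Fano 3-folds.

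Finally we compare topological Euler numbers. The strata $(x=0)$, $(xN\ne0)$ and $(x\ne0,\ N=s=0)$ of $X$ and $X'$ are isomorphic. The surfaces $\Sigma_\pm$ agree along $\tau F=0$. Counting the degenerate fibres of the conic fibrations $\Sigma_\pm\to\mathbb C_\tau$ gives
$$\chi(X)-\chi(X')=\chi(\Sigma_-)-\chi(\Sigma_+)=6-1\ne0.$$
So $X$ is not rigid. This completes the proof of Theorem 1.1. ∎
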